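\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\ee}{\mathbf e}
\newcommand{\fa}{\mathfrak a}
\newcommand{\FF}{\mathbb F}
\newcommand{\vac}{|0\rangle}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Jac}{Jac}

\title[Mirror symmetry for manifolds of Kummer type]{Multiplicative mirror symmetry
for manifolds of generalised Kummer type}
\author{Claude}
\date{Autonomous unpublished manuscript}

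\begin{document}

\begin{abstract}
We determine the orbifold Hodge numbers of the quotient of a hyperk\"ahler manifold of
generalised Kummer type by any group of translations, for any choice of discrete torsion.

We then show that the orbifold cohomology of such a quotient is isomorphic to the cohomology
of the manifold itself, as a bigraded ring, as soon as the Betti numbers agree. We give a
group-theoretic criterion for this to happen.

The criterion is met by the Debarre system and its dual Lagrangian fibration. This proves a
conjecture of J.~Sawon in all dimensions and lifts it from Hodge numbers to rings. For
non-primitive polarisations the analogous statement is false without discrete torsion and true
with it.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and results}

Let $A$ be a complex abelian surface and let $n \ge 3$. We write $A^{[n]}$ for the Hilbert
scheme of $n$ points and $s\colon A^{[n]} \to A$ for the summation map. The generalised Kummer
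variety $A^{[[n]]} := s^{-1}(0)$ is a hyperk\"ahler manifold of dimension $2n-2$ (\cite{Bea}).
Throughout, $X$ is a compact hyperk\"ahler manifold that is deformation equivalent
to~$A^{[[n]]}$.

Let $\Gamma$ be the group of automorphisms of $X$ that act trivially on $H^2$ and $H^3$. For
$X = A^{[[n]]}$ it consists of the translations by the $n$-torsion points of $A$ (\cite{BNS}),
and it deforms along with $X$ (\cite[Theorem~2.1]{HTs}). So $\Gamma \simeq (\Z/n)^4$.

Fix a subgroup $K \subset \Gamma$ and a normalised $2$-cocycle
$\vartheta\colon K \times K \to \C^*$, the \emph{discrete torsion}. Its commutator
$\varepsilon(\gamma,\delta) := \vartheta(\gamma,\delta)/\vartheta(\delta,\gamma)$ is an
alternating bicharacter. The orbifold cohomology of $X/K$ with discrete torsion $\vartheta$ is
\[
    H^*_\orb(X/K,\vartheta) := \bigoplus_{\gamma \in K}
    H^{*-\codim X^\gamma}(X^\gamma,\C)_{\varepsilon(\gamma,\cdot)},
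\]
where the subscript selects an isotypic component for $K$ (\cite{CR}, \cite{FG}, \cite{Rua}).
It is an algebra, and it is bigraded by Hodge type, with a shift of
$\frac12\codim X^\gamma$ in both degrees. For $\vartheta = 1$ its Hodge numbers are the stringy
Hodge numbers of $X/K$ in the sense of~\cite{BD}.

We want to compare this algebra with $H^*(X,\C)$. The comparison is governed by the group
\[
    \Lambda := \{(\gamma,\chi) \in K \times \Gamma^\vee \mid
    \chi|_K = \varepsilon(\gamma,\cdot)\} \subset \Gamma \times \Gamma^\vee,
\]
where $\Gamma^\vee$ is the character group. It has order $n^4$, and we write it additively.
Let $\ell \in \Lambda$ be of order $m$, and choose $(\gamma',\chi') \in \Gamma\times\Gamma^\vee$
with $\ell = \frac nm(\gamma',\chi')$. We define the \emph{level} $e(\ell)$ to be $m$ times the
order of the root of unity $\chi'(\gamma')^{n/m}$. The level is a divisor of $n$ and does not
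depend on the choice (Lemma~\ref{lem:level}).

Let $P_j(x,y)$ be the Hodge polynomial of $A^{[j]}$ divided by that of $A$. It is known
from~\cite{GS}. Our first result is additive:

\begin{theorem}
    \label{thm:hodge}
    The Hodge polynomial of $H^*_\orb(X/K,\vartheta)$ is
    \[
        \sum_{\ell \in \Lambda} (xy)^{n - n/e(\ell)}\, P_{n/e(\ell)}(x,y).
    \]
\end{theorem}

To prove it, we identify the summand belonging to $\ell = (\gamma,\chi)$, up to a factor
$H^*(A)$, with the cohomology of a Hilbert scheme of the surface $A/\langle\gamma\rangle$ with
values in a local system of rank one. This also gives its structure as a module over the
invariant ring $H^*(X,\C)^\Gamma$. The module is cyclic and depends on the level alone, so it
does not distinguish fixed loci from characters.

We go on to calculate all products of the generators of these modules. The outcome is the main
result of the paper:

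\begin{theorem}
    \label{thm:ring}
    The following are equivalent.
    \begin{enumerate}
        \item[(a)] The group $\Lambda$ is isomorphic to $(\Z/n)^4$.
        \item[(b)] The spaces $H^*_\orb(X/K,\vartheta)$ and $H^*(X,\C)$ have the same Betti
        numbers.
        \item[(c)] There is an isomorphism of bigraded algebras
        \[
            H^*_\orb(X/K,\vartheta) \to H^*(X,\C)
        \]
        that is the identity on $H^*(X,\C)^\Gamma$.
    \end{enumerate}
\end{theorem}

The application we have in mind concerns dual Lagrangian fibrations. Let $\mathcal L$ be an
ample line bundle of type $(d_1,d_2)$ on $A$, where $d_1 \mid d_2$ and $d_1d_2 = n$. Let $M$ be
the moduli space of sheaves with primitive Mukai vector $(0,c_1(\mathcal L),r)$, $r \ne 0$,
that are stable for a generic polarisation. Let $Y \subset M$ be the locus of sheaves whose
Fitting support lies in $|\mathcal L|$. A fibre $X \subset Y$ of the Albanese map of $M$ is
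deformation equivalent to $A^{[[n]]}$ (\cite{Yos}), and the support map $X \to |\mathcal L|$
is a Lagrangian fibration.

The dual surface $\hat A$ acts on $Y$ by tensor product. If $K \subset \hat A$ is the
stabiliser of $X$, then
\[
    \hat X := Y/\hat A = X/K
\]
is an orbifold, and it is again fibred over $|\mathcal L|$. Over a smooth curve $D$, the fibres
of $X$ and $\hat X$ are torsors under the mutually dual abelian varieties
$\ker(\Jac D \to A)$ and $\Jac D/\hat A$.

For $d_1 = 1$ the fibration $X$ is the Debarre system (\cite{Deb}). J.~Sawon conjectured that
the stringy Hodge numbers of $\hat X$ are then the Hodge numbers of $X$, and verified this when
$X$ is a surface (\cite[Conjecture~25]{Saw}). We obtain the remaining dimensions, together with
the products:

\begin{corollary}
    \label{cor:debarre}
    Let $d_1 = 1$. For every $\vartheta$, the bigraded algebras $H^*_\orb(\hat X,\vartheta)$
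    and $H^*(X,\C)$ are isomorphic. In particular, Sawon's conjecture holds.
\end{corollary}

For the other polarisation types the discrete torsion matters:

\begin{corollary}
    \label{cor:general}
    Let $d_1 > 1$. The stringy Hodge numbers of $\hat X$ differ from the Hodge numbers of $X$.
    There are cocycles $\vartheta$ with non-degenerate commutator, and for each of them
    $H^*_\orb(\hat X,\vartheta)$ and $H^*(X,\C)$ are isomorphic as bigraded algebras.
\end{corollary}

Sawon's conjecture is a compact analogue of the conjecture of T.~Hausel and M.~Thaddeus on the
Hitchin systems for $\mathrm{SL}_n$ and $\mathrm{PGL}_n$ (\cite{HTh}), which is proven
in~\cite{GWZ} and~\cite{MS}. The closest earlier result in the compact setting that we know is
due to Thaddeus (\cite{Tha}). He compares the stringy Hodge numbers of spaces of commuting
quadruples in Langlands dual groups. In type $A$ this amounts to comparing $K = A[m]$ with
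$K = A[n/m]$ for $\vartheta = 1$. All these results are additive.

Our proofs rest on the Fock space of~\cite{Gro} and~\cite{Nak}, on the descriptions of the cup
product in~\cite{LQW1}, \cite{LQW2} and~\cite{LS}, and on the extension of the Fock space and
of the cup product to local coefficients in~\cite{NW}. Encoding $(K,\vartheta)$ by the
Lagrangian subgroup $\Lambda$ is a standard device in the theory of quantum doubles
(cf.~\cite{NN}).

\begin{remark}
    Y.-J.~Kim has constructed duals of arbitrary Lagrangian fibrations of Kummer type as
    quotients by groups of the form $(\Z/d_1 \times \Z/d_2)^2$ (\cite{Kim}). The proofs of the
    two corollaries apply to every subgroup of $\Gamma$ of this form with $d_1d_2 = n$, and
    $X$ need not be projective.
\end{remark}

\section{The twisted sectors}

In this section, we express the orbifold cohomology through local systems on Hilbert schemes.
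Cohomology has complex coefficients unless a local system is indicated.

Write $X^{\gamma,\delta} := X^\gamma \cap X^\delta$. The orbifold product of
$a \in H^*(X^\gamma)$ and $b \in H^*(X^\delta)$ is
\begin{equation}
    \label{eq:product}
    a \cdot b = \vartheta(\gamma,\delta)\, i_*\bigl(a|_{X^{\gamma,\delta}} \cup
    b|_{X^{\gamma,\delta}} \cup c_{\mathrm{top}}(O_{\gamma,\delta})\bigr),
\end{equation}
where $i\colon X^{\gamma,\delta} \to X^{\gamma+\delta}$ is the inclusion and $O_{\gamma,\delta}$
is the obstruction bundle of~\cite{FG}. We only need its rank. As $\Gamma$ preserves the
symplectic form, the age of an element is half the codimension of its fixed locus, so the rank is
\begin{equation}
    \label{eq:rank}
    \tfrac12\bigl(\codim X^\gamma + \codim X^\delta + \codim X^{\gamma+\delta}\bigr)
    - \codim X^{\gamma,\delta}.
\end{equation}
This is zero if one of $\gamma$, $\delta$, $\gamma+\delta$ is zero.

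The whole group $\Gamma$ acts on each $X^\gamma$. For $\ell = (\gamma,\chi) \in \Lambda$, let
$H_\ell$ be the $\chi$-isotypic component of $H^{*-\codim X^\gamma}(X^\gamma)$. Then
\[
    H^*_\orb(X/K,\vartheta) = \bigoplus_{\ell\in\Lambda} H_\ell,
    \qquad H_\ell \cdot H_{\ell'} \subset H_{\ell+\ell'},
    \qquad H_0 = H^*(X)^\Gamma,
\]
and $H_0$ is central in the graded sense.

\begin{remark}
    \label{rmk:deformation}
    In a smooth family of manifolds $X$, the fixed loci form smooth proper families, and the
    obstruction bundles deform with them. Hence the algebra $\bigoplus H_\ell$, graded by
    $\Lambda$ and by degree, is locally constant. So are the Hodge numbers of each $H_\ell$.
\end{remark}

We now take $X = A^{[[n]]}$. Write $A = V/\Pi$ with a lattice $\Pi$, let $\Pi^\vee$ be the dual
lattice, and put $\ee(t) := \exp(2\pi i t)$. A \emph{lift} of
$(\gamma,\chi) \in \Gamma\times\Gamma^\vee$ is a pair
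$(\tilde\gamma,\xi) \in \frac1n\Pi \times \frac1n\Pi^\vee$ such that $\tilde\gamma$ represents
$\gamma$ and $\chi(\lambda/n) = \ee(\xi(\lambda))$ for all $\lambda \in \Pi$.

\begin{lemma}
    \label{lem:level}
    Let $(\tilde\gamma,\xi)$ be a lift of $\ell \in \Lambda$. Then $e(\ell)$ is the positive
    generator of the group of integers $e$ with
    \[
        e\tilde\gamma \in \Pi, \qquad e\xi \in \Pi^\vee, \qquad e\,\xi(\tilde\gamma) \in \Z.
    \]
    It divides $n$. If $\Lambda \simeq (\Z/n)^4$, then $e(\ell)$ is the order of $\ell$.
\end{lemma}

\begin{proof}
    Given the first two conditions, the third one does not depend on the lift. Let $m$ and
    $(\gamma',\chi')$ be as in the definition of the level, and let $(\lambda/n,\mu/n)$ be a
    lift of $(\gamma',\chi')$. Then $(\lambda/m,\mu/m)$ is a lift of $\ell$. The conditions say
    that $e = mt$ for an integer $t$ with $t\mu(\lambda)/m \in \Z$. As
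    $\chi'(\gamma')^{n/m} = \ee(\mu(\lambda)/m)$, the first claim follows.

    For $\ell = (\gamma,\chi)$ we have
    $\ee(n\xi(\tilde\gamma)) = \chi(\gamma) = \varepsilon(\gamma,\gamma) = 1$, so $e = n$
    satisfies the conditions. If $\Lambda \simeq (\Z/n)^4$, we can choose $(\gamma',\chi')$ in
    $\Lambda$, and then $\chi'(\gamma') = 1$.
\end{proof}

Let $L_\chi$ be the following local system of rank one on $A$. Its fibre at $a$ consists of the
functions $f$ on the set of representatives $v \in V$ of $a$ that satisfy
$f(v+\lambda) = \ee(-\xi(\lambda))f(v)$ for $\lambda\in\Pi$. Multiplication of functions
identifies $L_\chi \otimes L_{\chi'}$ with $L_{\chi\chi'}$, and evaluation at $0 \in V$
trivialises the fibre at the origin. The direct image of $\C$ under multiplication by $n$ on
$A$ is $\bigoplus_\chi L_\chi$.

For a finite subgroup $C \subset A$, let $F_C \subset A^{[n]}$ be the locus of subschemes that
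are invariant under translation by $C$. We abbreviate $F_{\langle\gamma\rangle}$ to $F_\gamma$.
The map
\[
    A \times X \to A^{[n]}, \qquad (a,\eta) \mapsto \eta + a,
\]
is the pull-back along $s$ of multiplication by $n$. It is a Galois covering on which
$\delta \in \Gamma$ acts by $(a,\eta) \mapsto (a-\delta,\eta+\delta)$, and the preimage of
$F_\gamma$ is $A \times X^\gamma$. Translations act trivially on $H^*(A)$. For
$\ell = (\gamma,\chi)$ we therefore have
\[
    R_\ell := H^*(A) \otimes H_\ell = H^{*-\codim F_\gamma}(F_\gamma, s^*L_\chi).
\]
In particular, $R_0 = H^*(A^{[n]})$. The covering is \'etale, so the product on
\[
    R := \bigoplus_{\ell\in\Lambda} R_\ell = H^*(A) \otimes H^*_\orb(X/K,\vartheta)
\]
is given by~\eqref{eq:product} with $A^{[n]}$ in place of $X$. By Poincar\'e duality on
$F_\gamma$, the pairing
\begin{equation}
    \label{eq:pairing}
    R_\ell \times R_{-\ell} \to \C, \qquad
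    (a,b) \mapsto \int_{A^{[n]}} a\cdot b = \vartheta(\gamma,-\gamma)\int_{F_\gamma} a \cup b,
\end{equation}
is perfect.

\begin{lemma}
    \label{lem:fixed}
    Let $C$ be of order $m$ and set $B := A/C$. If $m \nmid n$, then $F_C$ is empty. Otherwise
    $F_C = B^{[n/m]}$. If $C = \langle\gamma\rangle$ and $\ell = (\gamma,\chi) \in \Lambda$,
    then $s^*L_\chi|_{F_\gamma}$ is isomorphic to the pull-back, under the summation map of
    $B^{[n/m]}$, of a local system $L'$ of order $e(\ell)/m$ on $B$.
\end{lemma}

\begin{proof}
    The group $C$ acts freely on $A$, so the invariant subschemes are the preimages of the
    subschemes of $B$. Up to a translation, $s|_{F_C}$ is the summation map of $B^{[n/m]}$
    followed by $B \to A$, $b \mapsto mb$. Let $L'$ be the pull-back of $L_\chi$ under the
    latter map. Its monodromy on $\pi_1(B) = \Pi + \Z\tilde\gamma$ is $\ee(\pm m\xi(\cdot))$.
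    Thus $L'^{\otimes t}$ is trivial if and only if $e = mt$ satisfies the conditions of
    Lemma~\ref{lem:level}.
\end{proof}

\section{The module structure}

We begin by listing the results on Hilbert schemes that we use. Let $B$ be an abelian surface.
The space $\bigoplus_j H^*(B^{[j]})$ is the Fock space, with vacuum $\vac$, for operators
$\fa_\nu(\alpha)$, where $\nu \in \Z\setminus\{0\}$ and $\alpha\in H^*(B)$, subject to
\[
    [\fa_\nu(\alpha),\fa_\mu(\beta)] = -\nu\,\delta_{\nu+\mu,0}\int_B \alpha\beta
\]
(\cite{Gro}, \cite{Nak}). For $\nu > 0$ the operator $\fa_{-\nu}(\alpha)$ adds $\nu$ points and
has degree $2\nu-2+\deg\alpha$. Monomials $\fa_{-\nu_1}(\alpha_1)\cdots\fa_{-\nu_r}(\alpha_r)\vac$
that belong to different partitions are orthogonal. The unit of $H^*(B^{[j]})$ is
$\fa_{-1}(1)^j\vac/j!$, and the class of a point is $\fa_{-1}(\pt)^j\vac$.

Let $\Xi \subset B^{[j]} \times B$ be the universal subscheme, and let
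\[
    G_k(\alpha) := \mathrm{pr}_{1*}\bigl(\ch_{k+2}(\mathcal O_\Xi)\cup \mathrm{pr}_2^*\alpha\bigr),
    \qquad k \ge 0.
\]
These classes generate the ring $H^*(B^{[j]})$ (\cite{LQW1}). The canonical class and the Euler
class of $B$ vanish, so by~\cite[Theorem~4.6]{LQW2} the cup product with $G_k(\alpha)$ is the
operator
\begin{equation}
    \label{eq:lqw}
    -\frac1{(k+2)!}\sum_{\nu_1+\dots+\nu_{k+2}=0}
    {:}\fa_{\nu_1}\cdots\fa_{\nu_{k+2}}{:}\,(\Delta_{k+2}\,\alpha).
\end{equation}
Here $\Delta_r\colon H^*(B) \to H^*(B)^{\otimes r}$ is the push-forward along the diagonal, and
the colons mean that the operators with positive index act first.

Let $\FF_m \subset H^*(B^{[j]})$ be the span of the monomials all of whose indices are divisible
by $m$, and let $p_m$ be the orthogonal projection onto $\FF_m$. Let $L$ be a local system of
rank one and finite order on $B$, trivialised at the origin. The group $H^*(B,L^{\otimes\nu})$
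equals $H^*(B)$ if $\ord L$ divides $\nu$, and it is zero otherwise. For abelian surfaces, the
descriptions in~\cite{NW} of the cohomology of $B^{[j]}$ with values in $s^*L$ and of its cup
product therefore read as follows.

\begin{theorem}[\cite{NW}]
    \label{thm:twisted}
    The correspondences that define the operators $\fa_{-\nu}$, taken with local coefficients,
    give an isomorphism
    \[
        \FF_{\ord L} \to H^*(B^{[j]},s^*L), \qquad b \mapsto b^L,
    \]
    which preserves degrees and Hodge types. For two such local systems $L$ and $L'$ one has
    \[
        b^L \cup c^{L'} = \bigl(p_{\ord(L\otimes L')}(b \cup c)\bigr)^{L\otimes L'}.
    \]
\end{theorem}

The next lemma shows that an isogeny of degree $m$ and a local system of order $m$ rescale the
classes $G_k(\alpha)$ in the same way.

\begin{lemma}
    \label{lem:scaling}
    Let $m$ and $j$ be positive integers.
    \begin{enumerate}
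        \item Let $\pi\colon A \to B$ be an isogeny of degree $m$. There is an isomorphism of
        graded rings $\Phi\colon H^*(B^{[j]}) \to H^*(A^{[j]})$ with
        \[
            \Phi(G_k(\pi_*\alpha)) = m^{1+k/2}G_k(\alpha)
            \quad\text{and}\quad
            \int_{B^{[j]}} b = m^{-j}\int_{A^{[j]}}\Phi(b).
        \]
        \item Let $B$ be any abelian surface. The substitution
        $\fa_{m\nu} \mapsto m^{1/2}\fa_\nu$ defines a linear isomorphism $\Psi_m$ from
        $\FF_m \subset H^*(B^{[mj]})$ to $H^*(B^{[j]})$. It lowers degrees by $2(mj-j)$ and
        satisfies
        \[
            \Psi_m\bigl(p_m(G_k(\alpha)\,b)\bigr) = m^{1+k/2}G_k(\alpha)\,\Psi_m(b).
        \]
    \end{enumerate}
\end{lemma}

\begin{proof}
    (1) Identify $H^*(B)$ with $H^*(A)$ by $\pi^*$. Then $\int_B = m^{-1}\int_A$,
    $\Delta^B_r = m^{r-1}\Delta^A_r$ and $\pi_*\alpha = m\alpha$. The substitution
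    $\fa^B_\nu \mapsto m^{-1/2}\fa^A_\nu$ respects the commutation relations, so it identifies
    the two Fock spaces. By~\eqref{eq:lqw}, it carries multiplication by $G_k(\alpha)$ to
    multiplication by $m^{k+1}m^{-(k+2)/2}G_k(\alpha) = m^{k/2}G_k(\alpha)$.

    Let $\Phi$ be $m^{j/2}$ times this identification. Then $\Phi(1) = 1$. As the $G_k(\alpha)$
    generate, $\Phi$ is a ring isomorphism. Finally, $\pt_B = m\,\pt_A$, so $\Phi$ multiplies
    the class of a point by $m^j$.

    (2) The substitution respects the commutation relations, and the claim on degrees follows
    from the degrees of the $\fa_{-\nu}(\alpha)$. A term of~\eqref{eq:lqw} with a positive index
    not divisible by $m$ annihilates $\FF_m$. A term with a negative index not divisible by $m$
    has its image in the kernel of $p_m$. The remaining terms give $m^{(k+2)/2}$
    times~\eqref{eq:lqw} after the substitution.
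\end{proof}

Let $C \subset A$ be a subgroup of order $e \mid n$, with quotient map $\pi\colon A \to B$. Over
$F_C = B^{[n/e]}$, the universal subscheme of $A^{[n]}$ is the preimage of that of $B^{[n/e]}$.
Hence $G_k(\alpha)|_{F_C} = G_k(\pi_*\alpha)$. Restriction to $F_C$ followed by $\Phi$ is thus a
ring homomorphism
\begin{equation}
    \label{eq:rho}
    \rho_e\colon H^*(A^{[n]}) \to H^*(A^{[n/e]}), \qquad
    G_k(\alpha) \mapsto e^{1+k/2}G_k(\alpha).
\end{equation}
The formula shows that $\rho_e$ is surjective, preserves Hodge types and does not depend on $C$.
It also gives $\rho_{e'}\rho_e = \rho_{ee'}$ whenever $ee' \mid n$.

\begin{proposition}
    \label{prop:module}
    Let $\ell \in \Lambda$ be of level $e$. Then $R_\ell$ is generated over $R_0$ by an element
    $u_\ell$ of Hodge type $(n-n/e,\,n-n/e)$, and the annihilator of $u_\ell$ is $\ker\rho_e$.
\end{proposition}

\begin{proof}
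    Let $\ell = (\gamma,\chi)$, let $m$ be the order of $\gamma$, and put $m' := e/m$ and
    $B := A/\langle\gamma\rangle$. Lemma~\ref{lem:fixed}, Theorem~\ref{thm:twisted} and
    Lemma~\ref{lem:scaling} give isomorphisms
    \[
        R_\ell \simeq H^*(B^{[n/m]},s^*L') \simeq \FF_{m'}
        \xrightarrow{\Psi_{m'}} H^*(B^{[n/e]}) \xrightarrow{\Phi} H^*(A^{[n/e]}).
    \]
    The class $G_k(\alpha) \in R_0$ acts on $\FF_{m'}$ by
    $b \mapsto p_{m'}(G_k(\pi_*\alpha)\,b)$. It therefore acts on the last space by
    multiplication with $(mm')^{1+k/2}G_k(\alpha)$. So $R_0$ acts through $\rho_e$.

    Let $u_\ell$ be the preimage of $1$. It corresponds to a multiple of
    $\fa_{-m'}(1)^{n/e}\vac$, which has type $(n/m-n/e,\,n/m-n/e)$. The orbifold shift adds
    $\frac12\codim F_\gamma = n-n/m$ to both entries.
\end{proof}

The element $u_\ell$ spans the part of lowest degree of $R_\ell = H^*(A)\otimes H_\ell$. It is
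thus unique up to a scalar, lies in $H_\ell$, and generates $H_\ell$ over $H_0$.

\begin{proof}[Proof of Theorem~\ref{thm:hodge}]
    By Remark~\ref{rmk:deformation} we may assume $X = A^{[[n]]}$. By
    Proposition~\ref{prop:module}, the Hodge polynomial of $H^*(A)\otimes H_\ell$ is
    $(xy)^{n-n/e(\ell)}$ times that of $A^{[n/e(\ell)]}$. Now sum over $\ell$.
\end{proof}

\section{The classes of the fixed loci}

This section contains the identities in the ordinary ring $H^*(A^{[n]})$ that will serve as
structure constants. They hold, like~\eqref{eq:rho}, for all $n \ge 1$.

\begin{lemma}
    \label{lem:f}
    Let $C \subset A$ be a subgroup of order $e \mid n$. The class
    $f_e := [F_C] \in H^*(A^{[n]})$ depends only on $e$. For all $\tau \in H^*(A^{[n]})$ we have
    \begin{equation}
        \label{eq:f}
        \int_{A^{[n]}} \tau f_e = e^{-n/e}\int_{A^{[n/e]}}\rho_e(\tau).
    \end{equation}
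    Moreover, $\Ann(f_e) = \ker\rho_e$, and every class of degree $4(n-n/e)$ that is annihilated
    by $\ker\rho_e$ is a multiple of $f_e$.
\end{lemma}

\begin{proof}
    Equation~\eqref{eq:f} follows from Lemma~\ref{lem:scaling}(1), and it determines $f_e$. The
    annihilator is found from~\eqref{eq:f} by the surjectivity of $\rho_e$ and Poincar\'e
    duality. A class as in the last claim defines a linear form on $H^{4n/e}(A^{[n]})$ that
    factors through the line $H^{4n/e}(A^{[n/e]})$.
\end{proof}

For even $n$ we set
\[
    x_n := \frac{\fa_{-2}(1)^{n/2}\vac}{2^{n/2}\,(n/2)!} \in \FF_2 \subset H^*(A^{[n]}).
\]
This class has degree $n$. If $4 \mid n$, we also set $w := (-1)^{n/4}x_n$.

\begin{lemma}
    \label{lem:x}
    Let $n$ be even.
    \begin{enumerate}
        \item We have $x_n^2 = (-1)^{n/2}f_2$.
        \item If $4 \nmid n$, then $p_2(x_n^2) = 0$.
        \item If $4 \mid n$, then $w f_2 = f_4$.
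    \end{enumerate}
\end{lemma}

\begin{proof}
    We have $\Psi_2(x_n) = 2^{-n/4}$. As the $G_k(\alpha)$ generate,
    Theorem~\ref{thm:twisted} and Lemma~\ref{lem:scaling}(2) yield
    \begin{equation}
        \label{eq:psi}
        \Psi_2\bigl(p_2(\tau x_n)\bigr) = 2^{-n/4}\rho_2(\tau)
        \qquad\text{for all } \tau \in H^*(A^{[n]}).
    \end{equation}

    (1) Let $\tau$ be of degree $2n$ and put $c := \int\rho_2(\tau)$. By~\eqref{eq:psi},
    $p_2(\tau x_n) = 2^{-n/2}c\,\fa_{-2}(\pt)^{n/2}\vac$. The intersection number of
    $\fa_{-2}(\pt)^{n/2}\vac$ and $\fa_{-2}(1)^{n/2}\vac$ is $(-2)^{n/2}(n/2)!$. Hence
    \[
        \int \tau x_n^2 = \int p_2(\tau x_n)\,x_n = (-1)^{n/2}\,2^{-n/2}c,
    \]
    and the claim follows from~\eqref{eq:f}.

    (2) We calculate $x_n^2$ in the model of~\cite{LS}. There a class is an
    $\mathfrak S_n$-invariant sum of permutations $\sigma$ whose cycles $O$ carry labels
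    $\alpha_O \in H^*(A)$. Each labelled permutation contributes
    $\frac1{n!}\prod_O\fa_{-|O|}(\alpha_O)\vac$ to the class. Thus $x_n$ is the sum of all
    involutions without fixed points, with all labels equal to $1$.

    Let $\sigma$ and $\sigma'$ be two such involutions. An orbit of
    $\langle\sigma,\sigma'\rangle$ has an even number $2j$ of elements. On it, $\sigma$ and
    $\sigma'$ have $j$ cycles each, and $\sigma\sigma'$ has two cycles of length $j$. The graph
    defect $\frac12(2j+2-j-j-2)$ is zero. By the multiplication rule of~\cite{LS}, the two cycles
    of $\sigma\sigma'$ are therefore labelled by $-\Delta_2 1$. On $2j$ given letters there are
    $(2j-1)!$ transitive pairs $(\sigma,\sigma')$. The exponential formula now gives
    \begin{equation}
        \label{eq:square}
        \sum_{n \text{ even}} x_n^2\,z^n =
        \exp\Bigl(-\sum_{j\ge1}\frac{z^{2j}}{2j}\,\fa_{-j}\fa_{-j}(\Delta_2 1)\Bigr)\vac.
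    \end{equation}
    Applying $p_2$ removes the terms with odd $j$ from the exponent. What is left is a series in
    $z^4$, which proves (2).

    (3) We apply $\Psi_2$ to this series. The term with index $2j$ in the exponent becomes
    $-\frac{z^{4j}}{2j}\fa_{-j}\fa_{-j}(\Delta_21)$, so we get back~\eqref{eq:square} with $z^2$
    in place of $z$. Hence $\Psi_2(p_2(x_n^2)) = x_{n/2}^2$, and~\eqref{eq:psi} gives
    $\rho_2(x_n) = 2^{n/4}x_{n/2}^2$. By (1) for $A^{[n/2]}$, this means
    $\rho_2(w) = 2^{n/4}f_2$ in $H^*(A^{[n/2]})$. Using~\eqref{eq:f} three times, we find
    \[
        \int_{A^{[n]}}\tau w f_2 = 2^{-n/4}\int_{A^{[n/2]}}\rho_2(\tau)f_2
        = 4^{-n/4}\int_{A^{[n/4]}}\rho_4(\tau) = \int_{A^{[n]}}\tau f_4. \qedhere
    \]
\end{proof}

\section{The ring structure}

We can now write down the multiplication table of $R$.

\begin{proposition}
    \label{prop:table}
    Assume that $\Lambda \simeq (\Z/n)^4$. Then
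    \[
        R = \bigoplus_{\ell\in\Lambda} \bigl(R_0/\Ann(f_{\ord\ell})\bigr)\,u_\ell.
    \]
    The generators can be scaled so that $u_0 = 1$ and, for non-zero $\ell$ and $\ell'$,
    \[
        u_\ell\cdot u_{\ell'} =
        \begin{cases}
            f_{\ord\ell} & \text{if $\ell+\ell' = 0$,} \\
            w\,u_{\ell+\ell'} & \text{if $4 \mid n$ and $\ell \ne \ell'$ are both of order $2$,} \\
            0 & \text{otherwise.}
        \end{cases}
    \]
\end{proposition}

The second case involves signs that come from the local systems, and we determine these first.
Assume that $\Lambda\simeq(\Z/n)^4$ and $4 \mid n$, and let $W \subset \Lambda$ be the
$2$-torsion subgroup. By Lemma~\ref{lem:level}, a lift $(\tilde\gamma,\xi)$ of an element of $W$
satisfies
\begin{equation}
    \label{eq:two}
    2\tilde\gamma\in\Pi, \qquad 2\xi\in\Pi^\vee, \qquad 2\xi(\tilde\gamma)\in\Z.
\end{equation}
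For $\ell_1,\ell_2 \in W$ with lifts $(\tilde\gamma_i,\xi_i)$, we put
\[
    \beta(\ell_1,\ell_2) := \ee\bigl(\tfrac n2\,\xi_2(\tilde\gamma_1)\bigr) \in \{\pm1\}.
\]
Because $4 \mid n$, this does not depend on the lifts. It is a bicharacter with
$\beta(\ell,\ell) = 1$, and hence symmetric.

For any even $n$, let $Z \subset A^{[n]}$ be the closed set of subschemes that have even length
at every point. For $\ell = (\gamma,\chi) \in W$, set $Z_\ell := F_\gamma$ if $\gamma \neq 0$ and
$Z_\ell := Z$ if $\gamma = 0$. The cycle of a subscheme $\eta \in Z_\ell$ can be written as
$\sum_{i=1}^{n/2}([v_i]+[v_i+\tilde\gamma])$ with $v_i \in V$. Then
\[
    v := \sum_{i=1}^{n/2}(2v_i+\tilde\gamma)
\]
represents $s(\eta)$. Let $t_\ell(\eta)$ be the element of the fibre of $L_\chi$ at $s(\eta)$ that
takes the value $1$ at $v$. Other choices of the $v_i$ and of $\tilde\gamma$ change $v$ by an
element of $2\Pi + 2\Z\tilde\gamma$, on which $\xi$ is integral by~\eqref{eq:two}. So $t_\ell$ is
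a well-defined flat section of $s^*L_\chi$ over $Z_\ell$, and $t_\ell^2 = 1$.

\begin{lemma}
    \label{lem:sign}
    Let $\ell_1,\ell_2 \in W$ and $\ell_3 = \ell_1+\ell_2$. On
    $Z_{\ell_1}\cap Z_{\ell_2}\cap Z_{\ell_3}$ we have
    $t_{\ell_1}t_{\ell_2}t_{\ell_3} = \beta(\ell_1,\ell_2)$.
\end{lemma}

\begin{proof}
    If $\gamma_1=\gamma_2=0$, the same $v$ serves for all three sections, and both sides are
    $1$. Otherwise, the cycle of a point of the intersection has the form
    \[
        \sum_{i=1}^{n/4}\bigl([v_i]+[v_i+\tilde\gamma_1]+[v_i+\tilde\gamma_2]
        +[v_i+\tilde\gamma_1+\tilde\gamma_2]\bigr).
    \]
    Both $t_{\ell_1}$ and $t_{\ell_2}$ take the value $1$ at
    $v = \sum_i(4v_i+2\tilde\gamma_1+2\tilde\gamma_2)$. For $\ell_3$ we use the lift
    $(\tilde\gamma_1+\tilde\gamma_2,\xi_1+\xi_2)$ and the points $v_i$ and $v_i+\tilde\gamma_1$.
    We see that $t_{\ell_3}$ takes the value $1$ at $v+\frac n2\tilde\gamma_1$. Its value at $v$
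    is thus $\ee(\frac n2(\xi_1+\xi_2)(\tilde\gamma_1)) = \beta(\ell_1,\ell_2)$.
\end{proof}

Let $n$ be even and let $\ell = (0,\chi)$ be of order $2$. The correspondences that define $x_n$
represent it by a class $\hat x \in H^n_Z(A^{[n]})$ with support in $Z$. The twisted class
$x_n^{L_\chi}$ is defined by the same correspondences and by the trivialisation of $s^*L_\chi$ over
$Z$ that comes from $L_\chi^{\otimes2} = \C$. So it is supported in $Z$ as well. For $4 \mid n$
this trivialisation is $t_\ell$, and $x_n^{L_\chi}$ is the image of $\hat x\,t_\ell$.

\begin{proof}[Proof of Proposition~\ref{prop:table}]
    Levels are orders by Lemma~\ref{lem:level}. The decomposition thus follows from
    Proposition~\ref{prop:module} and Lemma~\ref{lem:f}.

    \emph{Opposite sectors.} Let $\ell \ne 0$ be of order $e$. The class
    $u_\ell\cdot u_{-\ell} \in R_0$ has degree $4(n-n/e)$ and is annihilated by $\ker\rho_e$. It
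    is non-zero because~\eqref{eq:pairing} is perfect. By Lemma~\ref{lem:f} it is a non-zero
    multiple of $f_e$. It equals $u_{-\ell}\cdot u_\ell$, since
    $\varepsilon(\gamma,-\gamma) = 1$. We can therefore scale the generators so that the first
    case of the table holds. If $4 \mid n$, we will choose the $u_\ell$ with $\ell \in W$ anew
    below.

    \emph{Vanishing products.} Let $\ell_1,\ell_2,\ell_3$ be non-zero with sum zero. Write
    $\ell_i = (\gamma_i,\chi_i)$, $e_i := \ord\ell_i$ and $u_i := u_{\ell_i}$. The product
    $u_1\cdot u_2$ lies in $H_{-\ell_3}$ and has degree $4n-2n/e_1-2n/e_2$. By
    Proposition~\ref{prop:module}, the top degree of $H_{-\ell_3}$ is $2n+2n/e_3-4$. So the
    product vanishes unless
    \[
        \frac1{e_1}+\frac1{e_2}+\frac1{e_3} > 1.
    \]
    Up to order, the solutions are $(2,2,m)$, $(2,3,3)$, $(2,3,4)$ and $(2,3,5)$. Each $e_i$
    divides the least common multiple of the other two, which leaves only $(2,2,2)$.

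    Assume from now on that $e_1=e_2=e_3=2$, and put $C := \langle\gamma_1,\gamma_2\rangle$. If
    $C$ has order $4$ and $F_C$ is not empty, the rank~\eqref{eq:rank} is
    $\frac32n-\frac32n = 0$. If $C$ is smaller, one of the $\gamma_i$ is zero, and the rank
    vanishes as well. For $\tau \in R_0$ we thus get
    \begin{equation}
        \label{eq:three}
        \int_{A^{[n]}}\tau\,(u_1\cdot u_2)\cdot u_3 =
        \vartheta(\gamma_1,\gamma_2)\,\vartheta(\gamma_3,\gamma_3)
        \int_{F_C}\tau\cup u_1\cup u_2\cup u_3.
    \end{equation}
    As~\eqref{eq:pairing} is perfect and $R_{\ell_3} = R_0u_3$, these numbers determine
    $u_1\cdot u_2$. Recall that $u_i$ is a multiple of $x_n^{L_{\chi_i}}$ if $\gamma_i = 0$.

    Suppose that $4 \nmid n$. If $|C| = 4$, then $F_C$ is empty. If $|C| = 2$, one of the $u_i$
    is supported in $Z$, and $Z \cap F_C$ is empty, as its points would have length divisible by
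    $4$. If $C = 0$, we apply Theorem~\ref{thm:twisted} and Lemma~\ref{lem:x}(2). In each case
    $u_1\cdot u_2 = 0$.

    \emph{Sectors of order two.} Suppose that $4 \mid n$. For $0 \ne \ell = (\gamma,\chi) \in W$
    we choose
    \[
        u_\ell :=
        \begin{cases}
            t_\ell \in H^0(F_\gamma,s^*L_\chi) & \text{if $\gamma\ne0$,} \\
            w^{L_\chi} \in H^n(A^{[n]},s^*L_\chi) & \text{if $\gamma=0$.}
        \end{cases}
    \]
    These are non-zero elements of degree $n$ in $R_\ell$, hence generators. Set
    $c(\ell_1,\ell_2) := \vartheta(\gamma_1,\gamma_2)\beta(\ell_1,\ell_2)$. From $t_\ell^2 = 1$
    and Lemma~\ref{lem:x}(1) we get
    \begin{equation}
        \label{eq:uu}
        u_\ell\cdot u_\ell = \vartheta(\gamma,\gamma)f_2 = c(\ell,\ell)f_2.
    \end{equation}
    We claim that
    \begin{equation}
        \label{eq:uuu}
        u_1\cdot u_2 = c(\ell_1,\ell_2)\,w\,u_3.
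    \end{equation}
    If $C = 0$, then $c(\ell_1,\ell_2) = 1$, and both sides equal $p_2(w^2)^{L_{\chi_3}}$ by
    Theorem~\ref{thm:twisted}. In the other cases it suffices, by~\eqref{eq:three}
    and~\eqref{eq:uu}, to show that
    \[
        \int_{F_C}\tau\cup u_1\cup u_2\cup u_3 = \beta(\ell_1,\ell_2)\int_{A^{[n]}}\tau w f_2.
    \]
    Let $|C| = 2$. Then exactly one $\gamma_i$ is zero, and $u_1\cup u_2\cup u_3$ is the image of
    the class $(-1)^{n/4}\hat x|_{F_C}\,t_{\ell_1}t_{\ell_2}t_{\ell_3}$ with support in
    $Z\cap F_C$. By Lemma~\ref{lem:sign} it equals $\beta(\ell_1,\ell_2)\,w|_{F_C}$, and we
    conclude with $[F_C] = f_2$. Let $|C| = 4$. Then $u_1\cup u_2\cup u_3$ is the constant
    $\beta(\ell_1,\ell_2)$ by Lemma~\ref{lem:sign}, and $[F_C] = f_4 = wf_2$ by
    Lemma~\ref{lem:x}(3). This proves~\eqref{eq:uuu}.

    It remains to remove $c$, which is a normalised $2$-cocycle on $W$. Since
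    $\xi_1(\tilde\gamma_2)\in\frac14\Z$ and $4 \mid n$, we have
    \[
        \varepsilon(\gamma_1,\gamma_2) = \chi_1(\gamma_2) = \ee(n\xi_1(\tilde\gamma_2)) = 1.
    \]
    So $c$ is symmetric. As $\C^*$ is divisible, there is a function $\mu\colon W\to\C^*$ with
    $\mu(0) = 1$ and $c(\ell_1,\ell_2) = \mu(\ell_1)\mu(\ell_2)/\mu(\ell_1+\ell_2)$. Replacing
    $u_\ell$ by $u_\ell/\mu(\ell)$ turns~\eqref{eq:uu} and~\eqref{eq:uuu} into the first two
    cases of the table.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
    Assume (a), and let $X = A^{[[n]]}$ at first. Proposition~\ref{prop:table} describes the
    graded $R_0$-algebra $R$ in terms of the abstract group $\Lambda$. It also applies to the
    trivial subgroup of $\Gamma$, for which the group is $\Gamma^\vee$ and the algebra is
    $H^*(A)\otimes H^*(X)$. Any group isomorphism $\Lambda\to\Gamma^\vee$ therefore induces an
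    isomorphism
    \[
        H^*(A)\otimes H^*_\orb(X/K,\vartheta) \to H^*(A)\otimes H^*(X)
    \]
    of graded algebras over $R_0 = H^*(A)\otimes H_0$. Dividing by the ideals generated by
    $H^1(A)$, we get an isomorphism $H^*_\orb(X/K,\vartheta)\to H^*(X)$ of graded
    $H_0$-algebras, and it maps sectors to sectors.

    By Remark~\ref{rmk:deformation}, such an isomorphism then exists for every $X$. On every $X$,
    each sector is generated over $H_0$ by its part of lowest degree, which is a line of some
    Hodge type $(p,p)$. Hence the isomorphism preserves the bigrading. This proves (c), and (c)
    implies (b).

    Assume (b). A sector of level $e$ begins in degree $2(n-n/e)$, and its Poincar\'e polynomial
    depends only on $e$. The Betti numbers thus determine how many elements of $\Lambda$ there are
    of each level. Let $p$ be a prime dividing $n$. Comparing with $\Gamma^\vee$, we see that
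    exactly $p^4$ elements of $\Lambda$ have level $1$ or $p$.

    Put $G := \Gamma\times\Gamma^\vee$, with the non-degenerate quadratic form
    $(\gamma,\chi)\mapsto\chi(\gamma)$. The form is trivial on $\Lambda$, and
    $|\Lambda|^2 = |G|$, so $\Lambda$ is its own orthogonal complement. The formula
    $q(\gamma,\chi) := \chi(\gamma)^{n/p}$ defines a split quadratic form on the
    eight-dimensional $\Z/p$-vector space $G/pG$. The image $U$ of $\Lambda$ in $G/pG$ is totally
    singular. Multiplication by $n/p$ identifies $G/pG$ with the $p$-torsion subgroup of $G$.
    Under this identification the $p$-torsion subgroup of $\Lambda$ is $U^\perp$, and the
    elements of level $1$ or $p$ are the singular vectors of $U^\perp$.

    If $\dim U < 4$, then by Witt's theorem $U$ lies in at least two totally singular subspaces
    of dimension $4$. Both are contained in $U^\perp$, which then has more than $p^4$ singular
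    vectors. So $\dim U = \dim U^\perp = 4$. This holds for all $p \mid n$, so $\Lambda$ is
    generated by four elements. It is annihilated by $n$ and has order $n^4$, and (a) follows.
\end{proof}

\begin{example}
    Let $n = 4$ and $K = A[2]$. For $\vartheta = 1$ we have $\Lambda\simeq(\Z/2)^8$, with $135$
    elements of level $2$ and $120$ of level $4$. For $X$ itself these numbers are $15$ and
    $240$. The fourth Betti number is $171$ for the orbifold and $51$ for $X$. If
    $\varepsilon$ is non-degenerate, then $\Lambda\simeq(\Z/4)^4$, and the two rings are
    isomorphic.
\end{example}

\section{The dual Lagrangian fibrations}

We return to the varieties $X \subset Y \subset M$ and the group $K \subset \hat A$ of the
introduction. The following lemma is known (cf.~\cite{Kim}), and we include a short proof.

\begin{lemma}
    \label{lem:K}
    The group $K$ is isomorphic to $(\Z/d_1\times\Z/d_2)^2$, and its action on $X$ embeds it
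    into $\Gamma$.
\end{lemma}

\begin{proof}
    Let $D \in |\mathcal L|$ be smooth. The Albanese map of $M$ restricts to a map $Y \to A$,
    which is equivariant with respect to the homomorphism $\hat A\to\Jac D\to A$. So $K$ is the
    kernel of this homomorphism. Its composition with the polarisation
    $\phi_{\mathcal L}\colon A\to\hat A$ is multiplication by $\pm n$. Hence
    $K\simeq A[n]/\ker\phi_{\mathcal L}\simeq(\Z/d_1\times\Z/d_2)^2$. The action on $X$ is
    faithful, because $\hat A\to\Jac D$ is injective.

    By~\cite{Yos}, $M$ is deformation equivalent to $\hat A\times A^{[n]}$, and its Albanese map
    $M\to A\times\hat A$ becomes a product after a finite \'etale base change. The monodromy on
    $H^*(X)$ is thus finite, and $H^*(M)\simeq H^*(A\times\hat A)\otimes I$, where $I$ is the
    image of $H^*(M)\to H^*(X)$. Since $H^*(A^{[n]}) \simeq H^*(A)\otimes H_0$, the spaces $I$ and
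    $H_0 = H^*(X)^\Gamma$ have the same Betti numbers. So $I$ contains $H^2(X)$ and $H^3(X)$. The
    connected group $\hat A$ acts trivially on $H^*(M)$, and therefore $K$ acts trivially on $I$.
\end{proof}

Let $K^\perp\subset\Gamma^\vee$ be the group of characters that are trivial on $K$. There is an
exact sequence of $\Z/n$-modules
\begin{equation}
    \label{eq:extension}
    0\to K^\perp\to\Lambda\to K\to0.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:debarre}]
    By Lemma~\ref{lem:K}, $K$ is a free $\Z/n$-module of rank $2$. The ring $\Z/n$ is
    self-injective, so $K$ is a direct summand of $\Gamma$, and $K^\perp$ is free of rank $2$ as
    well. The sequence~\eqref{eq:extension} splits for every $\vartheta$. Thus
    $\Lambda\simeq(\Z/n)^4$, and Theorem~\ref{thm:ring} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:general}]
    Let $p$ be a prime dividing $d_1$. The $p$-torsion subgroup of $K$ has rank $4$, and that of
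    $K^\perp$ is non-zero, since $|K^\perp| = n^2$. For $\vartheta = 1$ we have
    $\Lambda = K\times K^\perp$, which cannot be generated by four elements. By
    Theorem~\ref{thm:ring}, already the Betti numbers differ.

    The group $K$ is of the form $N\times N^\vee$ with $N = \Z/d_1\times\Z/d_2$. The cocycle
    $\vartheta((a,\psi),(a',\psi')) := \psi(a')$ has non-degenerate commutator. Whenever
    $\varepsilon$ is non-degenerate, each $\chi\in\Gamma^\vee$ restricts to
    $\varepsilon(\gamma,\cdot)$ for exactly one $\gamma\in K$. The projection
    $\Lambda\to\Gamma^\vee$ is then an isomorphism, and Theorem~\ref{thm:ring} gives the claim.
\end{proof}

\end{document}
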